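\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\defproblem}[3]{%
\begin{center}\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\par\smallskip
\noindent\textbf{Input:} #2\par\smallskip
\noindent\textbf{Output:} #3
\end{minipage}}\end{center}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Sk}{\mathsf{Sk}}
\newcommand{\Tag}{\mathsf{Tag}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\se}{\mathsf{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Compressed Rational Subset Membership in Free Groups\\ Is EXPTIME-Complete}
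\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rational subset of a free group is the set of elements accepted by a finite automaton whose transitions carry words over the generators and their inverses. Automata with one state give the finitely generated submonoids. Membership in a rational subset can be tested in polynomial time when the labels are written out. How hard is it when the labels are compressed, by straight-line programs or just by binary exponents? We call this the \textsc{Compressed Rational Subset Membership} (CRSM) problem. It was known to be NP-hard and solvable in exponential time. For every free group of finite rank at least two, we prove the following:
\begin{itemize}
\item CRSM is EXPTIME-complete. Hence, unconditionally, it has no polynomial-time algorithm.
\item Hardness holds already for submonoids whose generators have the form $vp^kv'$, where $v,p,v'$ are explicit words and $k$ is written in binary. Subgroup membership for such generators is known to be in P.
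\item Deciding whether some nonempty product of such generators is the identity is also EXPTIME-complete.
\end{itemize}
The results extend to all finitely generated virtually free groups that are not virtually cyclic, including $\mathrm{GL}(2,\Z)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Deciding whether an element is a product of given elements is one of the oldest algorithmic tasks in algebra; see~\cite{LohreySurvey} for a survey. In a free group it can be solved in polynomial time, even if the admissible products are specified by a finite automaton~\cite{Benois,BS}. The words that arise in applications, however, are often exponentially long and come in compressed form. For example, a matrix in $\mathrm{GL}(2,\Z)$ with binary entries corresponds to a word with binary exponents~\cite{GS,LohreyGL}.

Compression has so far proved fairly cheap in free groups. The word problem stays in P for words given by straight-line programs~\cite{Lohrey06}, and subgroup membership stays in P for words with binary exponents~\cite{LohreyGL}. Several problems with nondeterministic choices become NP-complete, among them membership for compressed automata without cancellation~\cite{Jez} and membership in subsemigroups of $\mathrm{GL}(2,\Z)$~\cite{BHP24}. The general problem allows both compressed automata and cancellation. For it, we know of no earlier bounds other than NP-hardness and the exponential-time algorithm that decompresses the input. We close this gap by showing that the problem is EXPTIME-complete.

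We first fix the notation. For an alphabet $\Sigma$, let $\Sigma^{\pm}=\Sigma\cup\{\bar a: a\in\Sigma\}$, and let $\bar w$ be the formal inverse of a word $w$ over $\Sigma^\pm$. A word is \emph{reduced} if no two adjacent letters are inverses of each other. Cancelling such pairs, in any order, turns $w$ into a unique reduced word $\red(w)$. We write $v\equiv w$ if $\red(v)=\red(w)$, that is, if $v$ and $w$ are equal in the free group $F(\Sigma)$. A word is \emph{trivial} if it is equivalent to the empty word $\varepsilon$. The label of a path $\pi$ in an edge-labeled graph is denoted by $\lambda(\pi)$, and $\pi$ is \emph{trivial} if $\lambda(\pi)$ is. Paths may repeat vertices and edges, and a path is \emph{nonempty} if it has an edge.

A \emph{power word} is an expression $p_1^{k_1}\cdots p_r^{k_r}$ with explicit words $p_i$ and binary exponents $k_i\ge0$. A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one production per nonterminal. A power word can be turned into an SLP in polynomial time. We prove lower bounds for power words and upper bounds for SLPs, so all results hold for both formats. Following Gabory et al.~\cite{EDS}, a \emph{compacted NFA} is a finite automaton whose transitions are labeled with words. Its states are \emph{explicit}, and the positions inside its labels are \emph{implicit} states.

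\defproblem{Compressed Rational Subset Membership (CRSM)}{A compacted NFA $A$ with compressed labels over $\Sigma^\pm$, and a compressed word $g$.}{YES if $A$ accepts a word $w$ with $w\equiv g$, NO otherwise.}

If $A$ has one state and its set of labels is $X$, the question is whether $g$ belongs to the submonoid $X^*$ of $F(\Sigma)$. We call this case \textsc{Compressed Submonoid Membership}.

\subparagraph{Our Results} The paper proves the following.
\begin{enumerate}
\item In Section~\ref{sec:counter}, we show that CRSM is EXPTIME-hard if the automaton is also given a counter of exponential range. The automata in this reduction have a property that we call rigidity.
\item In Section~\ref{sec:remove}, we show how to halve the range of the counter of a rigid automaton at an \emph{additive} polynomial cost, while keeping it rigid. This is the main step.
\item In Section~\ref{sec:main}, we deduce that CRSM and \textsc{Compressed Submonoid Membership} are EXPTIME-complete in every free group of finite rank at least two.
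\item In Section~\ref{sec:apps}, we obtain the same for the identity problem and for virtually free groups.
\end{enumerate}
Section~\ref{sec:fin} lists what remains open.

Our construction resembles a device from the work of Gabory et al.~\cite{EDS} on intersecting elastic-degenerate strings, which they adapted from Bernardini et al.~\cite{BGPPR}. Their reduction from triangle detection splits an index into two parts. The high part is spelled by a letter. The low part $j$ is an offset inside a long label, that is, an implicit state. A run of fixed length $\ell$ then forces the next label to supply the complementary offset $\ell-j$. We split the value of a counter in the same way: its top bit goes into a letter, and the other bits go into an offset. Cancellation lets us apply the split recursively. A long label can be cancelled from the left up to some offset, and from the right beyond it. The automaton that does the cancelling needs a counter of its own, but its number of modes is a constant. So we can remove the top bit of that counter too, and repeat.

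\subparagraph{Related Work} For compacted NFAs without cancellation, Gabory et al.~\cite{EDS} build the intersection automaton on pairs of states of which at least one is explicit. They also show that intersection is NP-complete for unary elastic-degenerate strings with lengths in binary. Plandowski and Rytter~\cite{PR} conjectured that membership of an SLP-compressed word in an NFA with SLP-compressed labels is in NP, and Je\.z~\cite{Jez} proved it. Both problems reduce to CRSM, because two languages $L_1,L_2\subseteq\Sigma^*$ meet if and only if $L_1\overline{L_2}$ contains a trivial word.

In rank one, CRSM is reachability for an integer counter with binary updates, which is NP-complete~\cite{HH}. In higher rank, the compressed knapsack problem, which concerns rational subsets of the form $g_1^*\cdots g_r^*$, is NP-complete~\cite{LZ}. The closest earlier work is that of Bell, Hirvensalo and Potapov~\cite{BHP17,BHP24}. They proved that the identity problem in $\mathrm{SL}(2,\Z)$ and the membership problem for subsemigroups of $\mathrm{GL}(2,\Z)$ are NP-complete for matrices with binary entries. Such matrices correspond to power words in which only parabolic elements have large exponents. Our theorem shows that their upper bounds do not extend to arbitrary power words unless $\mathrm{NP}=\mathrm{EXPTIME}$.

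For subgroups, Lohrey~\cite{LohreyGL} gave a polynomial-time membership test for power words, extending the work of Gurevich and Schupp~\cite{GS}. Linton~\cite{Linton} gave one for SLPs and a fixed number of generators. Kapovich~\cite{Kapovich} used the latter to place compressed primitivity in NP in every fixed rank.

We borrow two standard techniques. One is the simulation of a grammar by an automaton over a free group, which goes back to Chomsky and Sch\"utzenberger (see~\cite{Kambites}). The other is the encoding of states by fresh group elements, as in Lohrey and Steinberg~\cite{LS}.

\section{A Lower Bound for Counter Automata}\label{sec:counter}

In this section we define automata with a bounded counter and prove that their membership problem is hard.

\begin{definition}[Counter automaton]
A \emph{counter automaton} $A$ over $\Sigma$ has a \emph{range} $M$, which is a power of two written in binary, and a finite set $Q$ of \emph{modes}. The pairs in $Q\times\{0,M-1\}$ are its \emph{ports}. It also has:
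\begin{itemize}
\item a set of \emph{rules} $(q,x,\delta,q')$ with $q,q'\in Q$, $x\in\Sigma^\pm$ and $\delta\in\{-1,0,1\}$, partitioned into \emph{classes};
\item a set of \emph{links}, each leading from a port to a port and labeled with a power word;
\item a start mode $s$, a final mode $f$ and a target word $g$, such that $s\neq f$ or $g$ is not trivial.
\end{itemize}
The \emph{expansion} $\Ex(A)$ is a graph on $Q\times[0,M-1]$. It contains all links. For each rule $(q,x,\delta,q')$ and each $t$ with $t,t+\delta\in[0,M-1]$, it also contains an edge from $(q,t)$ to $(q',t+\delta)$ labeled $x$. We call $A$ a \emph{YES-instance} if $\Ex(A)$ has a path $\pi$ from $(s,0)$ to $(f,0)$ with $\lambda(\pi)\equiv g$. Two counter automata are \emph{equivalent} if both or neither are YES-instances.

The \emph{skeleton} $\Sk(A)$ is the graph on $Q$ with one edge for each rule and each link, obtained by ignoring the counter.
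\end{definition}

\begin{definition}[Rigidity]
A counter automaton is \emph{rigid} if its skeleton satisfies two conditions.
\begin{itemize}
\item[(R1)] No nonempty closed path is trivial.
\item[(R2)] If a path has at least two edges, and its first and last edges are rules of the same class, then its label is not equivalent to a single letter.
\end{itemize}
\end{definition}

We reduce from \emph{countdown games}. Such a game consists of a finite directed graph with edges $(v,d,v')$, whose positive weights $d$ are written in binary, and an initial position $(v_0,c_0)$ with $c_0\ge0$ in binary. A position $(v,c)$ is \emph{winning} if $c=0$, or if some edge leaving $v$ has a weight $d\le c$ such that $(v',c-d)$ is winning for every edge $(v,d,v')$.

\begin{fact}[\cite{JSL}]\label{fct:countdown}
It is EXPTIME-complete to decide whether the initial position of a countdown game is winning.
\end{fact}

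\begin{theorem}\label{thm:base}
From a countdown game we can construct, in polynomial time, a rigid counter automaton without links that is a YES-instance if and only if $(v_0,c_0)$ is winning.
\end{theorem}
\begin{proof}
Let $M=2^n$, with $n\ge1$, be the least such power that exceeds $c_0$ and all weights. We first build a grammar in which every production $p$ has an \emph{effect} $\delta_p$. The productions $I_0\to\varepsilon$ and $D_0\to\varepsilon$ have effects $+1$ and $-1$, respectively, and all others have effect $0$. For $j\in[1,n-1]$ we add $I_j\to I_{j-1}I_{j-1}$ and $D_j\to D_{j-1}D_{j-1}$. For $d<M$, let $I\langle d\rangle$ be the concatenation of the $I_j$ over the positions $j$ of the one-bits of $d$, and define $D\langle d\rangle$ likewise. For each vertex $v$ we add
\[
Y_v\to I\langle M-1\rangle\, D\langle M-1\rangle
\qquad\text{and}\qquad
Y_v\to D\langle d\rangle\, Y_{v_1}\cdots Y_{v_r}\, I\langle d\rangle .
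\]
There is one production of the second kind for each weight $d$ of an edge leaving $v$, and $v_1,\dots,v_r$ are the endpoints of the edges of weight $d$ leaving $v$. The start production $p_0$ is $S\to I\langle c_0\rangle\,Y_{v_0}\,D\langle c_0\rangle$.

Call a derivation tree \emph{feasible from $c$} if adding its effects to $c$ in preorder never leaves $[0,M-1]$. Every tree with root $Y_v$ has total effect $0$. A tree that starts with the first production of $Y_v$ is feasible only from $0$. A tree that starts with the second is feasible from $c\in[0,M-1]$ if and only if $d\le c$ and the subtrees of all $Y_{v_i}$ are feasible from $c-d$. By induction on $c$, some tree with root $Y_v$ is feasible from $c$ if and only if $(v,c)$ is winning. So $S$ has a tree feasible from $0$ if and only if $(v_0,c_0)$ is winning.

The modes of the automaton are the pairs $(p,j)$ with $j\in[0,|p|]$, where $|p|$ is the length of the right-hand side of $p$. For $j\ge1$ we take a letter $a_{p,j}$. For each production $p'$ of the $j$th symbol on the right-hand side of $p$, we add a \emph{call} and a \emph{return}:
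\[
\bigl((p,j-1),\,a_{p,j},\,\delta_{p'},\,(p',0)\bigr)
\qquad\text{and}\qquad
\bigl((p',|p'|),\,\bar a_{p,j},\,0,\,(p,j)\bigr).
\]
Each rule forms its own class. We set $s=(p_0,0)$, $f=(p_0,|p_0|)$ and $g=\varepsilon$.

We claim that every nonempty trivial path in the skeleton leads from some $(p,j)$ to some $(p,j')$ with $j<j'$, and is the depth-first traversal of derivation trees for symbols $j+1,\dots,j'$ of $p$. In particular, it begins with a call and ends with a return. We use induction on the length. If the path splits into two nonempty trivial paths, the claim follows at once. Otherwise its label is $xw\bar x$ for a letter $x$ and a trivial word $w$. If $x=\bar a_{p,j}$, the subpath labeled $w$ leads from $(p,j)$ to $(p,j-1)$, contrary to the induction hypothesis. If $x=a_{p,j}$, this subpath leads from some $(p',0)$ to some $(p'',|p''|)$. Then $p'=p''$, and the whole path traverses a tree for the $j$th symbol of $p$. This proves the claim.

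Conversely, all such traversals are trivial. So trivial paths from $(s,0)$ to $(f,0)$ in the expansion correspond to trees for $S$ that are feasible from $0$, and the reduction is correct.

The claim also gives (R1). For (R2), suppose that a path with at least two edges begins and ends with the same rule $\tau$, and that its label is equivalent to a letter. The label then has the form $w_1xw_2$ with $w_1,w_2$ trivial and $x$ a letter. If $\tau$ is a call, $w_2$ must be empty, since a nonempty trivial path ends with a return. Deleting the last edge then leaves a nonempty trivial closed path, contrary to (R1). If $\tau$ is a return, $w_1$ is empty, and we delete the first edge instead.
\end{proof}

\section{Removing the Counter}\label{sec:remove}

Halving the range of a counter automaton is easy if we may double its modes (Section~\ref{sec:halve}). To do this repeatedly, we must bring the number of modes back to a constant each time. Sections~\ref{sec:tag} and~\ref{sec:offset} achieve this. Throughout, $A$ is a rigid counter automaton over $\Sigma$, with modes $Q$ and range $M$.

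\subsection{Storing the Mode in a Letter}\label{sec:tag}

We take a fresh letter $c_q$ for each $q\in Q$. The \emph{tagged label} of a rule or link with label $w$, leading from mode $q$ to mode $q'$, is $\bar c_q\,w\,c_{q'}$. A \emph{block} is any word $\bar c_q\,x\,c_{q'}$ with $q,q'\in Q$ and $x\in\Sigma^\pm$. Blocks are reduced, and the inverse of a block is a block. The tagged label of a rule $\tau$ is a block, which we denote by $u_\tau$.

The graph $\Tag(A)$ has vertex set $[0,M-1]$. For each edge of $\Ex(A)$ from $(q,t)$ to $(q',t')$, it has an edge from $t$ to $t'$ with the corresponding tagged label. We put $\hat g=\bar c_s\,g\,c_f$, which is not trivial.

\begin{lemma}\label{lem:tag}
The following hold.
\begin{itemize}
\item[(a)] No nonempty product of tagged labels is trivial.
\item[(b)] If a product of at least two tagged labels begins and ends with tagged labels of rules of the same class, then it is not equivalent to a block.
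\item[(c)] $A$ is a YES-instance if and only if $\Tag(A)$ has a path from $0$ to $0$ with label equivalent to $\hat g$.
\end{itemize}
\end{lemma}
\begin{proof}
Take any nonempty sequence of edges of $\Sk(A)$ and cut it into maximal paths $\pi_1,\dots,\pi_m$. Let $\pi_i$ lead from $p_i$ to $q_i$, so that $q_i\ne p_{i+1}$. The product of the tagged labels is equivalent to
\begin{equation}\label{eq:nf}
\prod_{i=1}^m \bar c_{p_i}\,\red(\lambda(\pi_i))\,c_{q_i}.
\end{equation}
By (R1), if $\pi_i$ is trivial then $p_i\neq q_i$. Hence the word~\eqref{eq:nf} is reduced, and it contains exactly $2m$ fresh letters. This proves (a). If it is a block, then $m=1$ and $\lambda(\pi_1)$ is equivalent to a letter, so (b) follows from (R2).

For (c), tagging an accepting path of $\Ex(A)$ gives a path of $\Tag(A)$ as required. Conversely, a path with label equivalent to $\hat g$ is nonempty. Comparing~\eqref{eq:nf} with $\red(\hat g)=\bar c_s\red(g)c_f$ gives $m=1$, $p_1=s$, $q_1=f$ and $\lambda(\pi_1)\equiv g$. Consecutive edges thus agree in their modes as well as in their counter values, so they form an accepting path of $\Ex(A)$.
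\end{proof}

\subsection{Storing the Counter in an Offset}\label{sec:offset}

Let $M\ge2$, and let $A$ have $\gamma$ classes. We construct a counter automaton $B$ of range $M$ that simulates $\Tag(A)$. Each rule of $A$ becomes a single link of $B$. The rules of $B$ depend only on the alphabet, the modes and the number of classes of $A$.

For each class $\kappa$ we take a fresh letter $\theta_\kappa$. The letters $\theta_\kappa$ and $\bar\theta_\kappa$ are called \emph{separators}. The modes of $B$ are a \emph{hub} $\diamond$ and, for each class $\kappa$, four \emph{writer} modes $\sw_0,\dots,\sw_3$ and four \emph{eraser} modes $\se_0,\dots,\se_3$. We drop $\kappa$ from the notation when it is clear. For every $\kappa$, with $\theta=\theta_\kappa$, and for all $q\in Q$ and $x\in\Sigma^\pm$, the rules are as follows:
\begin{center}
\begin{tabular}{ll}
\emph{opening:} & $(\diamond,\bar\theta,0,\sw_0)$;\\
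\emph{writing:} & $(\sw_0,\bar c_q,0,\sw_1)$,\quad $(\sw_1,x,0,\sw_2)$,\quad $(\sw_2,c_q,0,\sw_3)$,\quad $(\sw_3,\bar\theta,-1,\sw_0)$;\\
\emph{erasing:} & $(\se_0,\bar\theta,-1,\se_1)$,\quad $(\se_1,\bar c_q,0,\se_2)$,\quad $(\se_2,x,0,\se_3)$,\quad $(\se_3,c_q,0,\se_0)$;\\
\emph{closing:} & $(\se_0,\bar\theta,0,\diamond)$.
\end{tabular}
\end{center}
The four rows, each taken over all $\kappa$, are the four classes of $B$. There are two kinds of links.
\begin{itemize}
\item Each link of $A$ from $(q,t)$ to $(q',t')$ gives an \emph{inherited link} from $(\diamond,t)$ to $(\diamond,t')$ that carries its tagged label.
\item Each rule $\tau=(q,x,\delta,q')$ of $A$ gives a \emph{long link} from $(\sw_0,0)$ to $(\se_0,M-1)$ with label
\[
U_\tau=\theta\,(u_\tau\theta)^{M-\delta},
\]
where $\sw_0$, $\se_0$ and $\theta$ belong to the class of $\tau$.
\end{itemize}
The hub is both the start mode and the final mode, and the target is $\hat g$.

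Let $L_\theta$ be the set of words $\bar\theta y_1\bar\theta\cdots y_i\bar\theta$ with $i\geq0$ and blocks $y_1,\dots,y_i$. These words are reduced and do not contain $\theta$. A nonempty path that leads from the hub to the hub, without visiting it in between, is either an inherited link or a \emph{round}. A round consists of an opening rule, writing rules, one long link, erasing rules and a closing rule. Its label is $WU_\tau Z$ with $W,Z\in L_\theta$. In $\Ex(B)$, a round from $(\diamond,t)$ to $(\diamond,t')$ has exactly $t$ blocks in $W$ and $M-1-t'$ blocks in $Z$. Its blocks are otherwise arbitrary.

\begin{example}
Let $M=4$, $\delta=1$ and $u=u_\tau$, so that $U_\tau=\theta u\theta u\theta u\theta$. One round from $(\diamond,1)$ to $(\diamond,2)$ has label
\[
(\bar\theta\bar u\bar\theta)\cdot(\theta u\theta u\theta u\theta)\cdot(\bar\theta\bar u\bar\theta)\equiv u .
\]
It simulates $\tau$ correctly. But nothing tells the eraser where the writer started. With the same blocks, the round may end in $(\diamond,3)$ with reduced label $u\theta u$, or in $(\diamond,1)$ with reduced label $\bar\theta$. It may also use wrong blocks. We will show that every faulty round leaves a separator behind, and that rigidity keeps the separators of different rounds from cancelling.
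\end{example}

The first lemma describes the two ends of a reduced round.

\begin{lemma}\label{lem:shape}
Let $u$ be a block, let $U=\theta(u\theta)^k$ with $k\ge1$, and let $v=\red(WUZ)$.
\begin{itemize}
\item[(a)] Let $Z\in L_\theta$, and let $W$ be a suffix of a word in $L_\theta$. If $v$ contains a separator, then $v$ ends with $\theta u$, with $\bar\theta$, or with $\bar\theta\red(yu)$ for some block $y$.
\item[(b)] Let $W\in L_\theta$, and let $Z$ be a prefix of a word in $L_\theta$. If $v$ contains a separator, then $v$ begins with $u\theta$, with $\bar\theta$, or with $\red(uz)\bar\theta$ for some block $z$.
\item[(c)] Let $W,Z\in L_\theta$. If $v$ contains no separator, then $v=u$, and $W$ and $Z$ have $k-1$ blocks in total.
\end{itemize}
\end{lemma}
\begin{proof}
Assume the setting of (a), and reduce $UZ$ first. If $Z$ is not cancelled completely, then $\red(UZ)$ ends with $\bar\theta$. So does $v$, because $W$ contains no $\theta$.

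Otherwise $\bar Z$ is a suffix of $U$, and $\red(UZ)=(\theta u)^m$, where $m\geq0$ and $Z$ has $k-m$ blocks. If $m=0$, then $v=W$, which is empty or ends with $\bar\theta$. If $m\ge1$ and $W$ does not cancel the last $\theta$ of $(\theta u)^m$, then $v$ ends with $\theta u$. In the remaining case, $W=W'\,\bar\theta(\bar u\bar\theta)^{m-1}$ and $v=\red(W'u)$. Here $W'$ either contains no separator or ends with $\bar\theta y$ for a block $y$. This proves (a), and (b) is symmetric.

In the setting of (c), the word $W$ begins with $\bar\theta$. So $v$ can be free of separators only in the last case above, with $W'$ empty. Then $v=u$, and the number of blocks is $(m-1)+(k-m)=k-1$.
\end{proof}

Cutting a path of $\Sk(B)$ at every visit to the hub divides it into \emph{pieces}. Each piece is an inherited link or a round, except that the first and last pieces may be parts of rounds.

\begin{lemma}\label{lem:survive}
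Let $\pi$ be a path of $\Sk(B)$, and let $w$ be the concatenation of the reduced labels of its pieces. Then no separator is cancelled when $w$ is reduced.
\end{lemma}
\begin{proof}
Suppose otherwise, and consider the first cancellation of separators. It involves two consecutive separators of $w$, equal to $\theta=\theta_\kappa$ and $\bar\theta$ in some order, with a trivial word between them. They lie in different pieces, say $\pi_1$ and a later piece $\pi_2$. Both pieces are rounds, or parts of rounds, of class $\kappa$.

The piece $\pi_1$ ends at the hub. So either it contains a long link and Lemma~\ref{lem:shape}(a) applies, or its label is a suffix of a word in $L_\theta$ and ends with $\bar\theta$. Symmetrically, either Lemma~\ref{lem:shape}(b) applies to $\pi_2$, or its label is a prefix of a word in $L_\theta$ and begins with $\bar\theta$. When the long links exist, let $\tau_1$ and $\tau_2$ be their rules. Both belong to class $\kappa$.

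The reduced labels of the pieces strictly between $\pi_1$ and $\pi_2$ have no separators. By Lemma~\ref{lem:shape}(c), each of them is equivalent to a tagged label. Let $h$ be the product of these tagged labels, which may be an empty product.

Suppose that $\theta$ comes first. Then the reduced label of $\pi_1$ ends with $\theta u_{\tau_1}$. That of $\pi_2$ begins with $\bar\theta$ or with $\red(u_{\tau_2}z)\bar\theta$ for a block $z$. Hence
\[
u_{\tau_1}h\equiv\varepsilon\qquad\text{or}\qquad u_{\tau_1}h\,u_{\tau_2}\equiv\bar z .
\]
Suppose that $\bar\theta$ comes first. Then the reduced label of $\pi_2$ begins with $u_{\tau_2}\theta$. That of $\pi_1$ ends with $\bar\theta$ or with $\bar\theta\red(yu_{\tau_1})$ for a block $y$. Hence
\[
h\,u_{\tau_2}\equiv\varepsilon\qquad\text{or}\qquad u_{\tau_1}h\,u_{\tau_2}\equiv\bar y .
\]
In both cases, the first alternative contradicts Lemma~\ref{lem:tag}(a) and the second contradicts Lemma~\ref{lem:tag}(b).
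\end{proof}

\begin{lemma}\label{lem:equiv}
$B$ is equivalent to $A$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tag}(c), it suffices to compare $\Ex(B)$ with $\Tag(A)$. The edges of $\Tag(A)$ that come from links are exactly the inherited links. Consider an edge from $t$ to $t+\delta$ that comes from a rule $\tau$. The round from $(\diamond,t)$ to $(\diamond,t+\delta)$ that uses $U_\tau$, and chooses $\bar u_\tau$ for every block, has label
\[
\bar\theta(\bar u_\tau\bar\theta)^{t}\cdot\theta(u_\tau\theta)^{M-\delta}\cdot(\bar\theta\bar u_\tau)^{M-1-t-\delta}\bar\theta\;\equiv\;u_\tau .
\]
So $B$ is a YES-instance if $A$ is.

Conversely, take a path of $\Ex(B)$ from $(\diamond,0)$ to $(\diamond,0)$ with label equivalent to $\hat g$. Since $\hat g$ has no separators, Lemma~\ref{lem:survive} shows that the reduced label of each round has none either. Consider a round from $(\diamond,t)$ to $(\diamond,t')$ that uses the long link of $\tau=(q,x,\delta,q')$. By Lemma~\ref{lem:shape}(c), its reduced label is $u_\tau$, and $t+(M-1-t')=M-\delta-1$. Thus $t'=t+\delta$, and the round can be replaced by an edge of $\Tag(A)$. Doing this for every round gives the required path.
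\end{proof}

\begin{lemma}\label{lem:rigid}
$B$ is rigid.
\end{lemma}
\begin{proof}
The writer modes of a class can be entered only from the hub, and its eraser modes can be left only towards the hub. A path that stays among writer modes, or among eraser modes, is labeled with a factor of a word in some $L_\theta$. Its label is therefore reduced and has one letter per edge.

For (R1), a nonempty closed path that avoids the hub is of this kind, so it is not trivial. Suppose that a nonempty trivial closed path visits the hub. We rotate it to start there, which keeps it trivial. By Lemma~\ref{lem:survive}, none of its reduced pieces contains a separator. By Lemma~\ref{lem:shape}(c), its label is then equivalent to a nonempty product of tagged labels. This contradicts Lemma~\ref{lem:tag}(a).

For (R2), let $\pi$ have at least two edges, and let its first and last edges be rules of the same class of $B$. We show that $\red(\lambda(\pi))$ has at least two letters.
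\begin{itemize}
\item \emph{Opening rules.} The path consists of a nonempty closed path $\pi'$ at the hub, followed by a piece labeled $\bar\theta$. This letter is not cancelled, by Lemma~\ref{lem:survive}. So $\red(\lambda(\pi))=\red(\lambda(\pi'))\,\bar\theta$, and $\pi'$ is not trivial by (R1).
\item \emph{Writing rules.} If $\pi$ avoids the hub, it stays among writer modes, and its label is reduced and has at least two letters. Otherwise its last piece is an opening rule followed by at least one writing rule. The label of this piece is reduced and begins with a separator. That separator is not cancelled, by Lemma~\ref{lem:survive}, so neither is any letter after it.
\item \emph{Closing rules and erasing rules.} These cases are symmetric to the previous two, with the first piece in place of the last.\qedhere
\end{itemize}
\end{proof}

\subsection{Halving the Range}\label{sec:halve}

\begin{lemma}\label{lem:halve}
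Let $B$ be a rigid counter automaton of range $M\ge2$. In polynomial time we can construct an equivalent rigid counter automaton of range $M/2$. It has twice as many modes and rules, and the same alphabet, target and number of classes. Its links are those of $B$, together with at most one link with a one-letter label for each rule of $B$.
\end{lemma}
\begin{proof}
The new modes are the pairs $(q,b)$, where $q$ is a mode of $B$ and $b\in\{0,1\}$. We identify $(q,bM/2+t)$ with $((q,b),t)$ for $t\in[0,M/2-1]$. Ports of $B$ remain ports, so its links can be kept. The start and final modes are those of $B$, paired with $b=0$.

A rule $(q,x,\delta,q')$ gives the two rules $((q,b),x,\delta,(q',b))$, both in its class. If $\delta=1$, it also gives a link labeled $x$ from $((q,0),M/2-1)$ to $((q',1),0)$. If $\delta=-1$, it gives a link labeled $x$ from $((q,1),0)$ to $((q',0),M/2-1)$.

The two expansions are isomorphic. Forgetting $b$ maps the new skeleton to $\Sk(B)$, preserves labels, and sends rules to rules of the same class. A violation of (R1) or (R2) would therefore map to a violation in $B$.
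\end{proof}

\section{Rational Subsets and Submonoids}\label{sec:main}

We now apply the two constructions alternately until the counter disappears.

\begin{theorem}\label{thm:hard}
From a countdown game we can construct, in polynomial time, an alphabet $\Gamma$, a finite set $X$ of power words and an explicit word $g$ over $\Gamma^\pm$ such that:
\begin{itemize}
\item every word in $X$ has the form $vp^kv'$, with explicit words $v,p,v'$ and $|p|\le4$;
\item no nonempty product of words from $X$ is trivial; and
\item $g$ belongs to the submonoid $X^*$ of $F(\Gamma)$ if and only if $(v_0,c_0)$ is winning.
\end{itemize}
\end{theorem}
\begin{proof}
Let $A_0$ be the automaton of Theorem~\ref{thm:base}. Let $N$ be its size and $2^n$ its range, so that $n\le N$. For $i\in[0,n-1]$, let $B_i$ be obtained from $A_i$ as in Section~\ref{sec:offset}, and let $A_{i+1}$ be obtained from $B_i$ by Lemma~\ref{lem:halve}. By Lemmas~\ref{lem:equiv}, \ref{lem:rigid} and~\ref{lem:halve}, each $A_i$ is rigid, is equivalent to $A_0$, and has range $2^{n-i}$.

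We bound the sizes. If $A_i$ has $\gamma$ classes, then $A_{i+1}$ has $2(8\gamma+1)$ modes and four classes. So $A_0$ and $A_1$ have $\cO(N)$ modes, and every later $A_i$ has $66$. An iteration adds one letter per mode and one per class, so all alphabets have $\cO(N)$ letters. The number of rules of $B_i$ is $\cO(\gamma(|\Sigma|+|Q|))=\cO(N^2)$, where $\gamma$, $\Sigma$ and $Q$ refer to $A_i$. This bound does not depend on how many rules or links $A_i$ has. An iteration creates at most one link per rule of $A_i$ and one per rule of $B_i$. It adds one letter at each end of every older link and of the target. All exponents are at most $2^n+1$. Hence $A_n$ is constructed in polynomial time.

Since $A_n$ has range $1$, the graph $\Tag(A_n)$ has a single vertex. Let $X$ be the set of its labels, and let $g$ be the tagged target. Each word in $X$ is a single letter or a word $\theta(u_\tau\theta)^k$, with explicit letters added at both ends. This gives the first property. The other two follow from Lemma~\ref{lem:tag}(a) and~(c).
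\end{proof}

The matching upper bound is the classical saturation algorithm~\cite{Benois,BS}, run on all explicit and implicit states.

\begin{theorem}\label{thm:main}
In every free group of finite rank at least two, CRSM and \textsc{Compressed Submonoid Membership} are EXPTIME-complete, both for power words and for SLPs. Hardness holds for generators of the form $vp^kv'$ and an explicit target.
\end{theorem}
\begin{proof}
Let $\Gamma=\{x_1,\dots,x_r\}$. The map $x_i\mapsto a^ib\bar a^{\,i}$ embeds $F(\Gamma)$ in $F(\{a,b\})$. It preserves the form $vp^kv'$ and increases sizes only polynomially. Hardness follows from Fact~\ref{fct:countdown} and Theorem~\ref{thm:hard}.

For the upper bound, take an instance of size $N$. We attach a transition labeled $\bar g$ from each accepting state to a new accepting state, decompress all labels, and subdivide the transitions into letters. This gives $2^{\cO(N)}$ states. The pairs of states joined by a trivial path form the least reflexive and transitive relation $E$ that contains all $\varepsilon$-transitions and obeys the following rule: if $(q,q')\in E$, and there are transitions $p\xrightarrow{x}q$ and $q'\xrightarrow{\bar x}p'$, then $(p,p')\in E$. We compute $E$ in time polynomial in the size of the decompressed automaton, and check whether it relates the start state to the new accepting state.
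\end{proof}

The reduction has polynomial size, so the deterministic time hierarchy theorem gives a bound that needs no conjecture.

\begin{corollary}
There is a constant $\epsilon>0$ such that no deterministic algorithm solves \textsc{Compressed Submonoid Membership} in the free group of rank two in time $2^{\cO(N^\epsilon)}$, where $N$ is the input size.
\end{corollary}

\section{The Identity Problem and Other Groups}\label{sec:apps}

In this section we derive two consequences of Theorem~\ref{thm:hard}.

\subsection{The Identity Problem}

\defproblem{Compressed Identity}{A finite set $Y$ of compressed words over $\Sigma^\pm$.}{YES if some nonempty product of words from $Y$ is trivial, NO otherwise.}

\begin{theorem}\label{thm:identity}
\textsc{Compressed Identity} is EXPTIME-complete in every free group of finite rank at least two. Hardness holds for words of the form $vp^kv'$.
\end{theorem}
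\begin{proof}
The answer is YES if and only if $\bar y\in Y^*$ for some $y\in Y$. So the upper bound follows from Theorem~\ref{thm:main}.

For hardness, take $X$ and $g$ from Theorem~\ref{thm:hard}, and let $X'$ and $g'$ be copies over a disjoint alphabet $\Gamma'$. Build a graph $C$ on the vertices $1$ and $2$. It has a loop at $1$ for each word of $X$, and a loop at $2$ for each word of $X'$. It also has an edge from $1$ to $2$ labeled $\bar g$, and an edge from $2$ to $1$ labeled $\overline{g'}$.

If $g\in X^*$, then $C$ has a nonempty trivial closed path. Conversely, such a path must visit both vertices, since no nonempty product over $X$ or over $X'$ is trivial. After a rotation, its label is $\prod_i(h_i\bar g)(h_i'\overline{g'})$, where $h_i$ is a product over $X$ and $h'_i$ is a product over $X'$. These factors alternate between $F(\Gamma)$ and $F(\Gamma')$, so one of them is trivial. Hence $g\in X^*$.

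Let $Y$ consist of the words $\bar c_i\,w\,c_j$ for all edges of $C$ from $i$ to $j$ with label $w$, where $c_1,c_2$ are fresh letters. A nonempty trivial closed path of $C$ gives a nonempty trivial product over $Y$. If there is no such path, then $C$ satisfies (R1), and the proof of Lemma~\ref{lem:tag}(a) shows that there is no such product. Finally, we embed into rank two as in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Virtually Free Groups and Matrices}

The three problems make sense in any group with a fixed finite generating set.

\begin{corollary}
Let $G$ be a finitely generated group with a non-abelian free subgroup. Then CRSM, \textsc{Compressed Submonoid Membership} and \textsc{Compressed Identity} are EXPTIME-hard in $G$. If $G$ is also virtually free, they are EXPTIME-complete.
\end{corollary}
\begin{proof}
For hardness, replace $a$ and $b$ by fixed words that freely generate a subgroup of $G$. If $G$ is virtually free, the words that represent the identity form a context-free language~\cite{MS}. We intersect this language with the decompressed automaton from the proof of Theorem~\ref{thm:main}, and test for emptiness in time polynomial in the size of that automaton.
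\end{proof}

Every finitely generated virtually free group that is not virtually cyclic has a non-abelian free subgroup. For instance, $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a subgroup of $\mathrm{SL}(2,\Z)$. Explicit words of polynomial length map to matrices of polynomial bit length, which gives the following counterpart to the NP-completeness results of~\cite{BHP17,BHP24}.

\begin{corollary}
The membership and identity problems for subsemigroups of $\mathrm{SL}(2,\Z)$ are EXPTIME-hard when each generator is given as a product $RP^kR'$, where the matrices $R,P,R'\in\mathrm{SL}(2,\Z)$ and the exponent $k$ are written in binary.
\end{corollary}

\section{Open Questions}\label{sec:fin}

Our reduction leaves three restricted versions of the problem unresolved.
\begin{itemize}
\item The number of generators grows with the input. What is the complexity of \textsc{Compressed Submonoid Membership} for a fixed number of generators given by SLPs?
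\item Every halving step introduces new periods $u_\tau\theta$. Is there a fixed finite set of words whose powers already make the problem EXPTIME-hard?
\item The letters of a long link cancel both to the left and to the right. Is the problem in NP if only $a\bar a$ may cancel and $\bar aa$ may not, that is, for pushdown automata that push and pop compressed words?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BHP17} P.~C. Bell, M. Hirvensalo, and I. Potapov. The identity problem for matrix semigroups in $\mathrm{SL}_2(\Z)$ is NP-complete. In \emph{SODA}, 2017.

\bibitem{BHP24} P.~C. Bell, M. Hirvensalo, and I. Potapov. The membership problem for subsemigroups of $\mathrm{GL}_2(\Z)$ is NP-complete. \emph{Information and Computation}, 296, 2024.

\bibitem{Benois} M. Benois. Parties rationnelles du groupe libre. \emph{C. R. Acad. Sci. Paris, S\'er. A}, 269, 1969.

\bibitem{BS} M. Benois and J. Sakarovitch. On the complexity of some extended word problems defined by cancellation rules. \emph{Information Processing Letters}, 23, 1986.

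\bibitem{BGPPR} G. Bernardini, P. Gawrychowski, N. Pisanti, S.~P. Pissis, and G. Rosone. Elastic-degenerate string matching via fast matrix multiplication. \emph{SIAM Journal on Computing}, 51(3), 2022.

\bibitem{EDS} E. Gabory, M.~N. Mwaniki, N. Pisanti, S.~P. Pissis, J. Radoszewski, M. Sweering, and W. Zuba. Elastic-degenerate string comparison. arXiv:2411.07782, 2024.

\bibitem{GS} Y. Gurevich and P. Schupp. Membership problem for the modular group. \emph{SIAM Journal on Computing}, 37(2), 2007.

\bibitem{HH} C. Haase and S. Halfon. Integer vector addition systems with states. In \emph{Reachability Problems}, 2014.

\bibitem{Jez} A. Je\.z. Compressed membership for NFA (DFA) with compressed labels is in NP (P). In \emph{STACS}, 2012. arXiv:1110.2318.

\bibitem{JSL} M. Jurdzi\'nski, J. Sproston, and F. Laroussinie. Model checking probabilistic timed automata with one or two clocks. \emph{Logical Methods in Computer Science}, 4(3), 2008.

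\bibitem{Kambites} M. Kambites. Formal languages and groups as memory. \emph{Communications in Algebra}, 37(1), 2009.

\bibitem{Kapovich} I. Kapovich. Compressed primitivity problem in free groups. arXiv:2607.21499, 2026.

\bibitem{Linton} M. Linton. The fully compressed subgroup membership problem. arXiv:2110.10055, 2021.

\bibitem{Lohrey06} M. Lohrey. Word problems and membership problems on compressed words. \emph{SIAM Journal on Computing}, 35(5), 2006.

\bibitem{LohreyGL} M. Lohrey. Subgroup membership in $\mathrm{GL}(2,\Z)$. In \emph{STACS}, 2021.

\bibitem{LohreySurvey} M. Lohrey. Membership problems in infinite groups. In \emph{CiE}, 2024.

\bibitem{LS} M. Lohrey and B. Steinberg. Submonoids and rational subsets of groups with infinitely many ends. \emph{Journal of Algebra}, 324, 2010. arXiv:0907.0787.

\bibitem{LZ} M. Lohrey and G. Zetzsche. Knapsack in graph groups. \emph{Theory of Computing Systems}, 62(1), 2018.

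\bibitem{MS} D.~E. Muller and P.~E. Schupp. Groups, the theory of ends, and context-free languages. \emph{Journal of Computer and System Sciences}, 26(3), 1983.

\bibitem{PR} W. Plandowski and W. Rytter. Complexity of language recognition problems for compressed words. In \emph{Jewels are Forever}. Springer, 1999.

\end{thebibliography}

\end{document}
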